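\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uh}[1]{\!\upharpoonright_{#1}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Digit frequencies in two expansions and\\ Martin-L\"of randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Kolmogorov--Loveland (KL) rule reads the digits of a sequence in an adaptively chosen order. On binary expansions such rules are known to be too weak to define Martin-L\"of randomness, whether they are used to select digits (Shen) or to bet on them (Liu and Meng). We show that they suffice when applied separately to two classical expansions. For every integer $b\geq2$, an irrational $x\in(0,1)$ is Martin-L\"of random if and only if its base $b$ expansion and its continued fraction are both KL-random, and also if and only if both are KL-stochastic. This characterizes Martin-L\"of randomness by limiting frequencies alone. We work with $P$-martingales, whose odds are the conditional probabilities of the digits. The proof combines them with the spectral gap of Hecke operators and an on-line procedure for ordering the vertices of a sparse graph.
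\end{abstract}

\section{Introduction}

The oldest notion of randomness for an infinite sequence is that of von Mises: every admissible way of selecting digits should produce the expected frequencies. Kolmogorov~\cite{Kol} and Loveland~\cite{Lov} proposed to admit the computable rules that read the digits in any order, and decide whether to select a digit before seeing it. A sequence that passes all these tests is \emph{KL-stochastic}. If the rules bet on the digits instead of selecting them, and none of them gains unbounded capital, the sequence is \emph{KL-random}~\cite{MSU}.

Martin-L\"of randomness, the standard notion, is defined by effectively null sets, and it implies both properties. Its tests are only computably enumerable, and since Schnorr it has been a central problem to recover it from computable rules of a natural kind. For binary sequences, Kolmogorov and Uspensky~\cite{KU} asked whether KL-stochasticity is enough, and Shen~\cite{Shen} showed that it is not. Muchnik, Semenov and Uspensky~\cite{MSU} asked the same about KL-randomness (see also \cite{MN,MMNRS,Pet24}), and Liu and Meng~\cite{LM} have just given a negative answer. Kjos-Hanssen~\cite{KH} then showed that a real can be KL-random in base $4$ and not in base $2$. There are positive results for gamblers who may ask about arbitrary clopen sets \cite{HL,MMS}, the closest to ours being Petrovi\'c's universal pair of strategies~\cite{Pet21}. In those results, however, the questions are tailored to a Martin-L\"of test and are not about digits.

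Since the power of KL rules depends on how a number is written, the two negative answers leave the following problem. Its binary cases are the questions of \cite{KU,MSU}; the general wording is ours.

\begin{question}
Can Martin-L\"of randomness of a real be characterized by KL rules acting on the digits of its classical expansions? Can this be done with frequencies only?
\end{question}

Our main result answers both parts affirmatively.

\begin{theorem}\label{thm:main}
Let $b\geq2$ be an integer and let $x\in(0,1)$ be irrational. The following are equivalent.
\begin{enumerate}
\item $x$ is Martin-L\"of random.
\item The base $b$ expansion and the continued fraction of $x$ are both KL-random.
\item The base $b$ expansion and the continued fraction of $x$ are both KL-stochastic.
\end{enumerate}
Moreover, finitely many selection rules, depending only on $b$, suffice in item 3.
\end{theorem}

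No rule has access to both expansions. Thus every counterexample of Shen, and every counterexample of Liu and Meng, is the binary expansion of a real whose continued fraction fails a frequency test. In particular neither KL notion survives the passage to continued fractions, in contrast with Martin-L\"of randomness and computable randomness~\cite{NV}. We make no claim about the strength of the continued fraction conditions taken alone.

Continued fraction digits are neither uniform nor independent, so fair bets on them need the right odds. Here we follow Almarza and Figueira~\cite{AF}, who proved that polynomial time random reals are normal in Pisot bases. They bet on a non-uniform expansion with \emph{$P$-martingales}, turn a wrong frequency into a winning $P$-martingale, and carry the gain to another expansion through the real line, as in \cite{BMN,FN}. Our argument also involves two expansions, but it starts from a test on the real line and ends with a wrong frequency.

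To see how this works, suppose that $x$ lies in an effectively open set $U$ of very small measure. One player skips the first $m$ continued fraction digits of $x$ and reads the tail. The other does the same with the first $n$ digits in base $b$. Regard $x$ as an edge that joins its two tails in a bipartite graph. While $U$ is enumerated, the players put the endpoints of its edges in a common order. When a player finds that her tail has been placed, she lists the edges that join it to earlier vertices. The player whose tail comes later then has the true skipped digits on her list. The use of two players, of whom the later one wins, goes back to Muchnik~\cite{MSU}; see also \cite{MMNRS,Pet21}.

The lists can be kept short provided that small sets of vertices span few edges. This is our second result. For a word $w=a_1\dots a_m$ of positive integers, let $\psi_w(y)=[0;a_1,\dots,a_{m-1},a_m+y]$ and let $q(w)$ be the denominator of $\psi_w(0)$. Write $\lambda$ for Lebesgue measure and $\TT=\RR/\ZZ$.

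\begin{theorem}\label{thm:sparse}
There is $N_0$ such that for every integer $N\geq N_0$, every even $m\geq2$, and all Borel sets $A\subseteq[-\frac12,\frac32]$ and $B\subseteq\TT$ of measure at most $N^{-2}$,
$$
\sum_{|w|=m,\ q(w)^2\leq N}\lambda\{y\in A\colon N\psi_w(y)\bmod 1\in B\}\ \leq\ N^{11/18}\sqrt{\lambda(A)\lambda(B)}.
$$
\end{theorem}

Expansion at all scales for suitably chosen families of M\"obius maps is known from \cite{BY,BISG}. Our family is dictated by the two numeration systems, and we obtain a power saving by recognizing it as part of a Hecke correspondence.

\subsection{Outline}

In \S\ref{sec:exp} we fix notation and collect the metric facts on continued fractions that we need. In \S\ref{sec:mart} we define the two KL notions, prove the implications $1\Rightarrow2\Rightarrow3$, and show that short lists produce wrong frequencies. Theorem~\ref{thm:sparse} is proved in \S\ref{sec:hecke}. In \S\ref{sec:ml} we build the lists and prove $3\Rightarrow1$.

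\section{Expansions and measures}\label{sec:exp}

Fix $b\geq2$. An irrational $x\in(0,1)$ has a base $b$ expansion over the alphabet $\{0,\dots,b-1\}$ and a continued fraction $[0;a_1,a_2,\dots]$ over the alphabet $\{1,2,\dots\}$. In either case we write $s=s_1s_2\dots$ for the sequence of digits, $s\uh{k}$ for its prefix of length $k$, and $P$ for the distribution of $s$ when $x$ is distributed according to $\lambda$. We identify $\TT$ with $[0,1)$, and base $b$ words of length $n$ with the integers $0\leq a<b^n$.

Let $Tx=\{1/x\}$ be the Gauss map. The \emph{tail} of $x$ after $k$ digits is $T^kx$ for continued fractions and $\{b^kx\}$ for base $b$. If $p'/q'$ and $p/q$ are the last two convergents of a word $w$ of length $m\geq1$, so that $q=q(w)$, then
\begin{equation}\label{eq:branch}
\psi_w(y)=\frac{p'y+p}{q'y+q},\qquad p'q-pq'=(-1)^m,\qquad \frac{q'}q=[0;a_m,\dots,a_1]\in(0,1].
\end{equation}
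If the continued fraction of $x$ begins with $w$, then $x=\psi_w(T^mx)$. The cylinder $I_w=\psi_w([0,1])$ has length $1/(q(q+q'))$, which lies between $1/(2q^2)$ and $2^{1-m}$.

The next result is the theorem of Kuzmin and L\'evy, in which $\nu$ denotes the Gauss measure.

\begin{theorem}[see {\cite[\S1.3]{IK}}]\label{thm:kuzmin}
There is a sequence $\eta_k\to0$ such that for every word $w$, every $k\geq0$ and every Borel set $E\subseteq[0,1]$,
$$
\left|\lambda(I_w\cap T^{-|w|-k}E)-\lambda(I_w)\nu(E)\right|\leq\eta_k\,\lambda(I_w)\nu(E).
$$
\end{theorem}

We also need the large deviation bound for L\'evy's constant.

\begin{theorem}[see \cite{Tak}]\label{thm:levy}
Let $L=\pi^2/(6\log2)=2.3731\dots$. For every $\delta>0$ there are $C,c>0$ such that for all $m$
$$
\lambda\left\{x\colon\left|\log q(a_1\dots a_m)^2-Lm\right|>\delta m\right\}\leq Ce^{-cm}.
$$
\end{theorem}

The \emph{colour} of a continued fraction digit $a$ is $\min(a,3)$. The colour of a base $b$ digit is the digit itself.

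\begin{lemma}\label{lem:odds}
There is a sequence $\eta'_k\to0$ with the following property. Let $1\leq i\leq k$, let $|w|=i-1$ and let $\lambda(E)>0$. Conditionally on $I_w\cap T^{-k}E$, each colour of the continued fraction digit $a_i$ has probability at most $\frac12+\eta'_{k-i}$.
\end{lemma}

\begin{proof}
Put $\xi=q'/q$, or $\xi=0$ if $w$ is empty. By \eqref{eq:branch}, $\lambda(a_i\geq a\mid I_w)=(1+\xi)/(a+\xi)$. Given $I_w$ alone, the three colours therefore have probabilities
$$
\frac1{2+\xi},\qquad\frac{1+\xi}{(2+\xi)(3+\xi)},\qquad\frac{1+\xi}{3+\xi},
$$
and each is at most $1/2$. Apply Theorem~\ref{thm:kuzmin} to $w$ and to the words $wa$. When $k-i$ is large, conditioning also on $T^{-k}E$ multiplies these probabilities by at most $(1+\eta_{k-i})/(1-\eta_{k-i+1})$. For the remaining values of $k-i$ take $\eta'_{k-i}=1$.
\end{proof}

A set $U\subseteq(0,1)$ is \emph{effectively open} if it is the union of a computable increasing sequence $(U_t)_{t\geq1}$ of finite unions of open intervals with rational endpoints. A \emph{Martin-L\"of test} is a uniformly effectively open sequence of sets, the $k$-th of measure at most $2^{-k}$. A real is \emph{Martin-L\"of random} if it avoids the intersection of every test. There is a \emph{universal} test, whose intersection consists of all the reals in $(0,1)$ that are not random~\cite{Nies}. M\"obius maps with rational coefficients preserve randomness and non-randomness, since they and their inverses are computable and locally Lipschitz.

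\section{$P$-martingales and stochastic sequences}\label{sec:mart}

A \emph{record} is a finite sequence $\rho=(i_1,d_1)\dots(i_t,d_t)$ of distinct positions together with digits. We write $P(\rho)$ for the probability that $s_{i_1}=d_1,\dots,s_{i_t}=d_t$. It is positive. It is also uniformly computable, because both the event and its complement are computably enumerable unions of cylinders.

A \emph{scan rule} is a computable function $\pi$ that assigns an unread position to each record it produces, starting from the empty one. We write $\rho a$ for $\rho$ extended by $(\pi(\rho),a)$, and $P(a\mid\rho)=P(\rho a)/P(\rho)$. On a sequence $s$ the rule produces the records $\rho_0=\emptyset$ and $\rho_{t+1}=\rho_ts_{\pi(\rho_t)}$.

\begin{definition}
A \emph{$P$-martingale along $\pi$} is a nonnegative function $f$ on the records produced by $\pi$ such that
$$
f(\rho)=\sum_aP(a\mid\rho)f(\rho a).
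$$
It \emph{succeeds} on $s$ if $\sup_tf(\rho_t)=\infty$. The sequence $s$ is \emph{KL-random} if no computable $P$-martingale along a scan rule succeeds on it.
\end{definition}

\begin{definition}
A \emph{selection rule} is a scan rule $\pi$ together with a computable set of records, at which the next digit is said to be selected. Let $t_1<t_2<\dots$ be the times at which it selects on $s$. We say that $s$ \emph{passes} the rule if there are only finitely many such times or, for every digit $a$,
\begin{equation}\label{eq:freq}
\lim_{k\to\infty}\frac1k\sum_{j=1}^k\left(\one[s_{\pi(\rho_{t_j})}=a]-P(a\mid\rho_{t_j})\right)=0.
\end{equation}
The sequence $s$ is \emph{KL-stochastic} if it passes every selection rule.
\end{definition}

In base $b$ we have $P(a\mid\rho)=1/b$, and these are the usual notions. For the left-to-right scan the first definition gives the $P$-martingales of \cite{AF}. Condition~\eqref{eq:freq} is the usual form of frequency stability for dependent digits, known as calibration~\cite{Dawid}.

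\subsection{Wrong frequencies yield winning $P$-martingales}

The implications $1\Rightarrow2\Rightarrow3$ of Theorem~\ref{thm:main} follow standard lines. The second uses the betting factors of \cite[Theorem 3.3]{AF}, suitably reparametrized.

\begin{proposition}\label{prop:easy}
Let $s$ be either expansion of $x$. If $x$ is Martin-L\"of random then $s$ is KL-random. If $s$ is KL-random then it is KL-stochastic.
\end{proposition}

\begin{proof}
Let $f$ be a computable $P$-martingale along $\pi$, scaled so that $f(\emptyset)\leq1$. Up to rational points, the set of reals on which $f$ ever exceeds $2^k$ is effectively open, uniformly in $k$. By the maximal inequality for nonnegative martingales, it has measure at most $2^{-k}$. This proves the first claim.

Suppose that \eqref{eq:freq} fails for some rule and some $a$, and write $e_j$ for its $j$-th summand. There is a rational $\delta$ with $0<|\delta|\leq1/2$ such that $\delta\sum_{j\leq k}e_j\geq2\delta^2k$ for infinitely many $k$. Put $f(\emptyset)=1$ and
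$$
f(\rho d)=f(\rho)\left(1+\delta\left(\one[d=a]-P(a\mid\rho)\right)\right)
$$
if the rule selects at $\rho$, and $f(\rho d)=f(\rho)$ otherwise. This is a computable $P$-martingale. Since $\log(1+u)\geq u-u^2$ for $|u|\leq1/2$, its logarithm after $k$ selections is at least $\delta^2k$ for infinitely many $k$.
\end{proof}

The same proof applies to partial computable rules. All the rules built below are total, so Theorem~\ref{thm:main} holds under either convention.

\subsection{Short lists yield wrong frequencies}

A \emph{guessing rule} is a scan rule that at certain moments makes an \emph{announcement} $(\ell,k,W)$, computed from the current record. Here $\ell<k$, and $W$ is an explicit finite set of words of length $k$. At that moment all positions up to $\ell$ must have been read, no position in the \emph{window} $(\ell,k]$ may have been read, and all earlier windows must lie in $[1,\ell]$. The rule then reads the window from left to right. The announcement is \emph{correct} if $s\uh{k}\in W$.

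Put $\beta=b$ for the base $b$ expansion and $\beta=2$ for the continued fraction.

\begin{lemma}\label{lem:lists}
For every guessing rule and every $1<\kappa<\beta$ there is a finite set of selection rules with the following property. Suppose that on $s$ infinitely many announcements are correct, that $\ell/k\to0$ along the announcements, and that $|W|\leq\kappa^k$ for all but finitely many of them. Then $s$ fails one of these selection rules.
\end{lemma}

\begin{proof}
Let $c_i$ be the colour of $s_i$. For $i$ in a window $(\ell,k]$, consider the words of $W$ whose colours agree with those of $s$ at positions $\ell+1,\dots,i-1$. Let $r_i(c)$ be the proportion of them that have colour $c$ at position $i$, or $0$ if there are no such words. These rationals are known before $s_i$ is read. Let $p_i(c)$ be the conditional probability of colour $c$ given the record at that moment.

Put $\delta=1/\kappa-1/\beta$ and fix an integer $H\geq8/\delta$. For each colour $c$ and each $1\leq h\leq H$, let the rule $(c,h)$ follow the guessing rule and select the window positions $i$ with $r_i(c)\geq h/H$.

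For a correct announcement, the product of the $r_i(c_i)$ over the window telescopes and is at least $1/|W|$. By the inequality of the arithmetic and geometric means,
$$
\sum_{\ell<i\leq k}r_i(c_i)\geq(k-\ell)|W|^{-1/(k-\ell)}\geq(1/\kappa-o(1))k.
$$
On the other hand, $\sum_i\sum_cr_i(c)p_i(c)\leq(1/\beta+o(1))k$. This is immediate in base $b$. For continued fractions it follows from Lemma~\ref{lem:odds}, because the record consists of $s\uh{i-1}$ and finitely many digits beyond position $k$. Hence
$$
\sum_{\ell<i\leq k}\sum_cr_i(c)\left(\one[c_i=c]-p_i(c)\right)\geq(\delta-o(1))k.
$$
Replacing $r_i(c)$ by $\frac1H\sum_{h=1}^H\one[r_i(c)\geq h/H]$ changes the left side by at most $2k/H\leq\delta k/4$. There are at most $b+1$ colours. So there is one pair $(c,h)$ such that, in infinitely many windows,
$$
\sum_{i\colon r_i(c)\geq h/H}\left(\one[c_i=c]-p_i(c)\right)\geq\frac{\delta k}{2(b+1)}.
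$$
In particular the rule $(c,h)$ selects infinitely often. At the end of such a window it has selected at most $k$ digits, of which at most $\ell=o(k)$ come from earlier windows. Thus the analogue of \eqref{eq:freq} fails for the colour $c$. If $c$ is a single digit, we are done. The summand for the continued fraction colour $3$ is minus the sum of those for the digits $1$ and $2$, so in that case \eqref{eq:freq} fails for one of these two digits.
\end{proof}

\section{Tails and Hecke operators}\label{sec:hecke}

In this section we prove Theorem~\ref{thm:sparse}. Let $G=\mathrm{SL}_2(\RR)$ and $\Gamma=\mathrm{SL}_2(\ZZ)$. Each element of $G$ with positive lower right entry can be written uniquely as
$$
g(y,t,u)=\begin{pmatrix}1/t+yu&yt\\u&t\end{pmatrix},\qquad y,u\in\RR,\quad t>0,
$$
and in these coordinates Haar measure is $dy\,dt\,du$. We give $\Gamma\backslash G$ the quotient measure, which is finite.

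Let $\mathcal M_N$ be the set of integer $2\times2$ matrices of determinant $N$. It consists of $\sum_{d\mid N}d\leq N^2$ cosets $\Gamma M$. The \emph{Hecke operator} on $L^2(\Gamma\backslash G)$ is
$$
(\mathcal H_NF)(\Gamma g)=\sum_{M\in\Gamma\backslash\mathcal M_N}F(\Gamma N^{-1/2}Mg).
$$
The following standard estimate comes from the spectral decomposition of $L^2(\Gamma\backslash G)$, with the bounds of Deligne~\cite{Del} for holomorphic forms and of Kim and Sarnak \cite[Appendix 2]{Kim} for Maass forms. See \cite{COU,GM} for the operator formulation.

\begin{theorem}\label{thm:hecke}
For every $\theta>7/64$ there is $C_\theta$ such that $\|\mathcal H_NF\|_2\leq C_\theta N^{1/2+\theta}\|F\|_2$ for all $N\geq1$ and all $F\in L^2(\Gamma\backslash G)$ of integral zero.
\end{theorem}

For a word $w$ of even length put, with the notation of \eqref{eq:branch},
$$
M_w=\begin{pmatrix}Np'&Np\\q'&q\end{pmatrix}\in\mathcal M_N.
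$$

\begin{lemma}\label{lem:cosets}
For a fixed even $m\geq2$, the cosets $\Gamma M_w$ with $|w|=m$ and $q(w)^2\leq N$ are distinct.
\end{lemma}

\begin{proof}
If $\Gamma M_{w_1}=\Gamma M_{w_2}$, the rows of the two matrices span the same sublattice of $\ZZ^2$, of index $N$. Hence $N$ divides $q_1'q_2-q_1q_2'$. Both products lie in $[1,N]$, so $q_1'/q_1=q_2'/q_2$. A rational has at most one continued fraction of a given length, so $w_1=w_2$ by \eqref{eq:branch}.
\end{proof}

\begin{lemma}\label{lem:mult}
Every coset $\Gamma g$ contains at most $153$ matrices $g(y,t,u)$ with $-\frac12\leq y\leq\frac32$, $0<t\leq5$ and $0\leq u\leq5$.
\end{lemma}

\begin{proof}
The bottom row $(u,t)$ of such a matrix is a primitive vector of the lattice $\ZZ^2g$, which has covolume $1$. Order the possible bottom rows by argument. Consecutive ones span, with the origin, triangles of area at least $1/2$ and with disjoint interiors inside $[0,5]^2$. So there are at most $51$ of them. The bottom row determines the top row up to adding an integer multiple of $(u,t)$, that is, it determines $y$ modulo $1$. This leaves at most three values of $y$.
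\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Regard $B$ as a subset of $[0,1)$ and put
\begin{align*}
\widetilde A&=\{g(y,t,u)\colon y\in A,\ 1\leq t\leq2,\ 0\leq u\leq1\},\\
\widetilde B&=\{g(z,t,u)\colon z\in B,\ 0<t\leq5,\ 0\leq u\leq5\}.
\end{align*}
Let $F_A(\Gamma g)=|\Gamma g\cap\widetilde A|$ and $F_B(\Gamma g)=|\Gamma g\cap\widetilde B|$. Their integrals are $\lambda(A)$ and $25\lambda(B)$. By Lemma~\ref{lem:mult} both functions are bounded by $153$, so $\|F_A\|_2^2=O(\lambda(A))$ and $\|F_B\|_2^2=O(\lambda(B))$.

Let $g(y,t,u)\in\widetilde A$, $|w|=m$ and $q(w)^2\leq N$. Multiplying out,
$$
N^{-1/2}M_w\,g(y,t,u)=g\left(N\psi_w(y),\ \frac{t(q'y+q)}{\sqrt N},\ \frac{q'/t+u(q'y+q)}{\sqrt N}\right).
$$
Since $q/2\leq q'y+q\leq5q/2$ and $q'\leq q\leq\sqrt N$, the last two coordinates lie in $(0,5]$. An upper triangular element of $\Gamma$ reduces the first coordinate modulo $1$ and fixes the other two. Hence $F_B\geq1$ at this coset whenever $N\psi_w(y)\bmod1\in B$. By Lemma~\ref{lem:cosets}, and because $F_B\geq0$, the sum in the theorem is at most
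$$
\int_{\widetilde A}(\mathcal H_NF_B)(\Gamma g)\,dg=\langle\mathcal H_NF_B,F_A\rangle.
$$
Fix $7/64<\theta<1/9$. Split $F_B$ into its mean and a function of integral zero, and apply Theorem~\ref{thm:hecke}. This bounds the inner product by
$$
O\left(N^2\lambda(A)\lambda(B)+N^{1/2+\theta}\sqrt{\lambda(A)\lambda(B)}\right),
$$
with an absolute constant. As $\sqrt{\lambda(A)\lambda(B)}\leq N^{-2}$ and $1/2+\theta<11/18$, the theorem follows for large $N$.
\end{proof}

\section{Martin-L\"of randomness}\label{sec:ml}

We now turn a Martin-L\"of test into guessing rules. In \S\ref{sub:cells} we derive a finite form of Theorem~\ref{thm:sparse}. In \S\ref{sub:lists} we attach short lists to the tails of the points of a small effectively open set. In \S\ref{sub:final} we synchronize the two players and finish the proof.

\subsection{Cells and their lists}\label{sub:cells}

For even $m$ set
$$
\epsilon=1/250,\qquad Q=10.8^m,\qquad N=b^n,\qquad\Lambda=4bQ^{2\epsilon},
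$$
where $n$ is least such that $b^n\geq Q^{1+\epsilon}$. A continued fraction word $w$ of length $m$ is \emph{typical} if $Q^{1-\epsilon}\leq q(w)^2\leq Q$. The typical words form a finite set, computable from $m$. There are at most $2Q$ of them, since their cylinders have length at least $1/(2Q)$. We have
$$
(1-\epsilon)\log10.8<2.371<L<2.379<\log10.8,
$$
so by Theorem~\ref{thm:levy} the typical cylinders cover all of $[0,1]$ but a set of measure at most $Ce^{-cm}$.

Since $4\epsilon+\frac{11}9(1+\epsilon)<\frac54$, we can fix $m_0$ such that for every even $m\geq m_0$ typical words exist, $N\geq N_0$, and
\begin{equation}\label{eq:par}
7Q\leq N,\qquad3\Lambda\leq N,\qquad6\Lambda^2N^{11/9}\leq Q^{5/4}.
\end{equation}
Fix such an $m$ until the end of \S\ref{sub:lists}. For typical $w$ and $y\in[-\frac12,\frac32]$,
\begin{equation}\label{eq:der}
1\leq N\psi_w'(y)=\frac N{(q'y+q)^2}\leq\Lambda.
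\end{equation}
We write $\phi_w(y)=N\psi_w(y)\bmod1$. If the continued fraction of $x$ begins with $w$, then $\phi_w$ sends the tail $T^mx$ to the tail $\{Nx\}$.

A \emph{cell} is a dyadic interval $[i2^{-r},(i+1)2^{-r})\subseteq[0,1)$ with $r\geq1$, marked as \emph{left} or \emph{right}. Left cells will hold continued fraction tails, and right cells base $b$ tails. A \emph{family} is a finite set of cells in which cells of the same side are disjoint. For a family $S$, a left cell $I$ and a right cell $J$, define
\begin{align*}
W(I,S)&=\{w\text{ typical}\colon\phi_w(I)\text{ meets a right cell of }S\},\\
W(J,S)&=\{0\leq a<N\colon N\psi_w(I')\text{ meets }a+J\text{ for some typical }w\text{ and some left }I'\in S\}.
\end{align*}
These finite sets are computable from the data. They shrink when the cell shrinks, and $W(K,S\cup S')=W(K,S)\cup W(K,S')$ for every cell $K$. Define capacities and weights by
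$$
D(I)=Q^{1/4},\qquad D(J)=Q,\qquad\|I\|=\lambda(I),\qquad\|J\|=Q^{3/4}\lambda(J),
$$
and let $\|S\|$ be the sum of the weights of the cells of $S$. A cell $K$ is \emph{heavy for $S$} if $|W(K,S)|>D(K)$.

\begin{lemma}\label{lem:heavy}
Let $S$ be a family with $\|S\|\leq N^{-3}$ and let $S'\subseteq S$. Suppose that each $K\in S'$ is heavy for the family of those cells of $S$ that are at least as long as $K$. Then $\|S'\|\leq\|S\|/2$.
\end{lemma}

\begin{proof}
Let $A$ and $B$ be the unions of the left and of the right cells of $S$, and define $A'$ and $B'$ likewise from $S'$. Let $A^+\subseteq[-\frac12,\frac32]$ be the union of the closed $\lambda(I)$-neighbourhoods of the left cells $I\in S$. Let $B^+\subseteq\TT$ be the union of the closed $\Lambda\lambda(J)$-neighbourhoods of the right cells $J\in S$. Then $\lambda(A^+)\leq3\lambda(A)$ and $\lambda(B^+)\leq3\Lambda\lambda(B)$. By \eqref{eq:par}, all these sets have measure at most $N^{-2}$.

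If $\phi_w(I)$ meets a right cell of $S$ at least as long as $I$, then $\phi_w(I)\subseteq B^+$ by \eqref{eq:der}. So each $y\in A'$ has $\phi_w(y)\in B^+$ for more than $Q^{1/4}$ typical words $w$. By Theorem~\ref{thm:sparse},
$$
Q^{1/4}\lambda(A')\leq\sum_{w\text{ typical}}\lambda(A'\cap\phi_w^{-1}B^+)\leq N^{11/18}\sqrt{3\Lambda\,\lambda(A')\lambda(B)}.
$$
With \eqref{eq:par} this gives $\lambda(A')\leq\frac12Q^{3/4}\lambda(B)$.

Now let $z$ lie in a right cell $J\in S'$. Suppose that $N\psi_w(I)$ meets $a+J$, where $I\in S$ is a left cell at least as long as $J$. By the lower bound in \eqref{eq:der}, there is $y\in A^+$ with $N\psi_w(y)=a+z$. Different values of $a$ give different pairs $(w,y)$. Hence there are more than $Q$ pairs with $w$ typical, $y\in A^+$ and $\phi_w(y)=z$. Integrate over $z\in B'$ and change variables, using the upper bound in \eqref{eq:der}:
$$
Q\lambda(B')\leq\Lambda\sum_{w\text{ typical}}\lambda(A^+\cap\phi_w^{-1}B')\leq\Lambda N^{11/18}\sqrt{3\lambda(A)\lambda(B')}.
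$$
With \eqref{eq:par} this gives $Q^{3/4}\lambda(B')\leq\frac12\lambda(A)$. Adding the two bounds proves the lemma.
\end{proof}

\subsection{One of the two tails guesses its prefix}\label{sub:lists}

\begin{proposition}\label{prop:lists}
Let $U=\bigcup_tU_t$ be effectively open with $\lambda(U)\leq N^{-6}$. Uniformly in $m$ and $U$, one can compute families $S_1\subseteq S_2\subseteq\cdots$ and, for each cell $K$ when it first appears, a finite list $W(K)$, such that:
\begin{enumerate}
\item $|W(K)|\leq2D(K)$.
\item The left cells of $S_t$ cover $\{y\in[0,1)\colon\psi_w(y)\in U_t\text{ for some typical }w\}$, and the right cells of $S_t$ cover $NU_t\bmod1$.
\item Suppose that the continued fraction of $x$ begins with a typical word $w$, that $T^mx$ lies in a left cell $I\in S_t$, and that $\{Nx\}$ lies in a right cell $J\in S_t$. Then $w\in W(I)$ or $\lfloor Nx\rfloor\in W(J)$.
\end{enumerate}
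\end{proposition}

A list is never revised, which is essential because a window can be read only once. To achieve this we give a cell its list as soon as it is in danger of acquiring too many neighbours. This kind of closure is familiar from on-line routing in expanders~\cite{ALM}.

\begin{proof}
Call the two sets in item 2 $Y_t$ and $Z_t$. They are finite unions of intervals with rational endpoints, and they increase with $t$. The typical cylinders have disjoint interiors and $\psi_w'\geq1/(4Q)$ on $[0,1]$, so $\lambda(Y_t)\leq4Q\lambda(U)\leq N^{-5}$. Also $\lambda(Z_t)\leq N\lambda(U)\leq N^{-5}$.

Compute integers $r_1<r_2<\cdots$ such that $2^{-r_1}\leq N^{-5}$ and the cells of length $2^{-r_t}$ that meet $Y_t$ cover at most $2^{-t}N^{-5}$ of measure outside $Y_t$, and likewise for $Z_t$. Start with $S=S_0=\emptyset$. At stage $t$, call a cell of length $2^{-r_t}$ \emph{free} if it is disjoint from the cells of its side in the current family $S$. Add cells to $S$ one at a time, as follows.
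\begin{itemize}
\item[(a)] Add every free left cell that meets $Y_t$ and every free right cell that meets $Z_t$.
\item[(b)] While some free cell is heavy for $S$, add it.
\end{itemize}
There are finitely many cells of length $2^{-r_t}$, so the stage ends. Let $S_t$ be the result. Item 2 is clear.

We claim that $\|S\|\leq2N^{-4}$ at all times. The cells added under (a), over all stages, have total weight at most $2N^{-5}(1+Q^{3/4})\leq N^{-4}$. Each single cell has weight at most $N^{-4}$. If the claim holds before an addition, then afterwards $\|S\|\leq3N^{-4}\leq N^{-3}$. Every cell added under (b) was heavy for the cells present at the time, and these are at least as long as it is. So Lemma~\ref{lem:heavy} gives $\|S\|\leq N^{-4}+\|S\|/2$, which restores the claim.

Next we order the cells of $S_t\setminus S_{t-1}$, which all have the same length. Every nonempty subfamily $R$ of them contains a cell that is not heavy for $R$, since otherwise Lemma~\ref{lem:heavy} would give $\|R\|\leq\|R\|/2$. Starting from $R=S_t\setminus S_{t-1}$, put such a cell last, remove it, and repeat. Place all these cells after those of $S_{t-1}$, and define
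$$
W(K)=W(K,\{K'\colon K'\text{ precedes }K\}).
$$
The predecessors of $K$ from stage $t$ contribute at most $D(K)$ elements, by the choice of the order. If $t>1$, then $K$ lies in a cell that was still free at the end of stage $t-1$, and hence was not heavy for $S_{t-1}$. So $S_{t-1}$ also contributes at most $D(K)$ elements. This proves item 1.

In the situation of item 3 we have $N\psi_w(T^mx)=\lfloor Nx\rfloor+\{Nx\}$. If $J$ precedes $I$, then $w\in W(I)$. If $I$ precedes $J$, then $\lfloor Nx\rfloor\in W(J)$.
\end{proof}

\subsection{Stochasticity of both expansions implies Martin-L\"of randomness}\label{sub:final}

The two players must use Proposition~\ref{prop:lists} infinitely often with the same value of $m$, and they must agree on that value before reading its window. We arrange this by a sparse schedule.

By recursion on $j\geq1$ we compute a finite set $E_j$ of rationals, an integer $\ell_j$, and an even $m_j\geq m_0$. We write $Q_j$, $n_j$ and $N_j$ for the parameters attached to $m_j$. We let $U^j$ be a member of the universal test, computably chosen, of measure at most $N_j^{-6}$, and $S^j_t$ the families that Proposition~\ref{prop:lists} gives for $m_j$ and $U^j$.

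Given these objects for all $i<j$, let $E_j$ consist of the following points, for each $i<j$:
\begin{itemize}
\item the endpoints of the intervals of $U^i_t$, for $t\leq j$;
\item the points $\psi_w(e)$ and $(a+e)/N_i$, where $e$ is an endpoint of a cell of $S^i_j$, $w$ is typical of length $m_i$, and $0\leq a<N_i$.
\end{itemize}
Choose $\ell_j$ larger than $j$, $|E_j|$, and all $m_i$ and $n_i$ with $1\leq i<j$. Then choose $m_j$ so that $m_j,n_j>j\ell_j$.

We say that $j$ is \emph{regular} for $x$ if the first $m_j$ continued fraction digits of $x$ form a typical word and $x$ is at distance greater than $2^{1-\ell_j}$ from every point of $E_j$. The second condition implies that, in both expansions, the closed cylinder of $x$ of order $\ell_j$ misses $E_j$.

\begin{lemma}\label{lem:regular}
There is a finite set of selection rules in base $b$ such that, if the expansion of an irrational $x$ passes all of them, then all large $j$ are regular for $x$.
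\end{lemma}

\begin{proof}
We use two guessing rules that read from left to right. For each $j\geq2$, the first announces $(\ell_{j-1},\ell_j,W)$, where $W$ consists of the words of length $\ell_j$ whose intervals come within $2^{1-\ell_j}$ of $E_j$. Here $|W|=O(\ell_j(b/2)^{\ell_j})$.

The second announces $(\ell_j,n_j,W)$, where $W$ consists of the words of length $n_j$ whose intervals are not contained in a typical cylinder of order $m_j$. The interior of such an interval either contains an endpoint of a typical cylinder or is disjoint from all of them. Hence $|W|\leq4Q_j+Ce^{-cm_j}N_j$. Since $Q_j\leq N_j^{1/(1+\epsilon)}$ and $n_j=O(m_j)$, this is eventually at most $\kappa^{n_j}$ for some fixed $\kappa<b$.

If $j\geq2$ is not regular, one of its two announcements is correct. The result follows from Lemma~\ref{lem:lists}.
\end{proof}

We now describe one more guessing rule for each expansion. The continued fraction rule uses $k_j=m_j$ and the left cells. The base $b$ rule uses $k_j=n_j$ and the right cells. Each begins with round $1$, and round $j$ runs as follows.

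\begin{enumerate}
\item If a position beyond $\ell_j$ has already been read, go to step 4. Otherwise read the unread positions up to $\ell_j$.
\item Skip the window $(\ell_j,k_j]$. For $t=1,2,\dots$, continue reading the positions $k_j+1,k_j+2,\dots$ until some position $\geq t$ has been read and these digits confine the tail to a closed cylinder that contains no endpoint of a cell of $S^j_t$. If the tail lies in a cell $K\in S^j_t$ of the rule's side, go to step 3. Otherwise pass to the next $t$.
\item Announce $(\ell_j,k_j,W(K))$ and read the window.
\item The positions read now form an initial segment. For $t=j+1,j+2,\dots$, continue reading in order until position $t$ has been read and the digits confine $x$ to a closed cylinder that contains no endpoint of an interval of $U^j_t$. If $x\in U^j_t$, begin round $t$. Otherwise pass to the next $t$.
\end{enumerate}
Both rules are total, because every infinite run reads infinitely many digits.

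\begin{lemma}\label{lem:sync}
Let $x$ be irrational and not Martin-L\"of random, and suppose that all large $j$ are regular for $x$. Then the two rules go through the same infinite sequence of rounds. In all but finitely many of these rounds both make an announcement, and at least one of the two is correct.
\end{lemma}

\begin{proof}
We first check that every round ends. The number $x$ and its tails are irrational, so each value of $t$ in steps 2 and 4 takes finitely many digits. As $x\in U^j$, step 4 ends. By item 2 of Proposition~\ref{prop:lists}, so does step 2 of the base $b$ rule. For the other rule, take any typical $w$ of length $m_j$. The number $\psi_w(T^{m_j}x)$ is a rational M\"obius image of $x$, so it is not random and belongs to $U^j$. Hence $T^{m_j}x$ is eventually covered by a left cell, and step 2 ends.

For both rules, the round after $j$ is
$$
j'=\min\{t>j\colon x\in U^j_t\}.
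$$
So they go through the same rounds.

Suppose that $j$ and $j'$ are regular. We claim that in round $j$ neither rule reads a position beyond $\ell_{j'}$. The word $w$ formed by the first $m_j$ continued fraction digits of $x$ is typical, and $x\in U^j_{j'}$. Therefore both tails lie in cells of $S^j_{j'}$, and step 2 involves only values $t\leq j'<\ell_{j'}$. The same is true of step 4.

The closed cylinder of $x$ of order $\ell_{j'}$ misses $E_{j'}$. This settles every question in step 4. That cylinder is also the image, under $\psi_w$ or under $z\mapsto(\lfloor N_jx\rfloor+z)/N_j$, of the cylinder to which the digits in $(k_j,\ell_{j'}]$ confine the tail. By the definition of $E_{j'}$, the latter cylinder contains no endpoint of a cell of $S^j_{j'}$. This settles every question in step 2, and proves the claim.

The finitely many rounds not covered by the claim read finitely many positions, and $\ell_j\to\infty$. So from some round on, neither rule jumps from step 1 to step 4, and both make an announcement. One of the two is correct by item 3 of Proposition~\ref{prop:lists}.
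\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:easy}, only $3\Rightarrow1$ remains. For large $j$, the lists announced by the continued fraction rule have size at most
$$
2Q_j^{1/4}=2\cdot10.8^{m_j/4}\leq1.9^{m_j},
$$
and those announced by the base $b$ rule have size at most
$$
2Q_j\leq2b^{n_j/(1+\epsilon)}\leq\kappa^{n_j},\qquad\text{where }\kappa=b^{1/(1+\epsilon/2)}<b.
$$
For both rules $\ell_j/k_j<1/j$. Take the selection rules that Lemma~\ref{lem:lists} attaches to these two guessing rules, with the constants $1.9$ and $\kappa$ respectively, together with the selection rules of Lemma~\ref{lem:regular}. This is a finite set that depends only on $b$.

Suppose that the expansions of $x$ pass all these rules, but that $x$ is not Martin-L\"of random. By Lemma~\ref{lem:regular}, all large $j$ are regular for $x$. By Lemma~\ref{lem:sync}, one of the two guessing rules is correct infinitely often. By Lemma~\ref{lem:lists}, the corresponding expansion fails one of the selection rules, a contradiction.
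\end{proof}

\end{document}
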